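# A short proof of the classification of transversely holomorphic Anosov flows in dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every transversely holomorphic Anosov flow on a closed connected five-manifold is smoothly orbit equivalent to the suspension of a hyperbolic automorphism of a complex torus or to the geodesic flow of a closed hyperbolic three-manifold. Abouanass proved this for transitive flows, up to finite covers. We need neither restriction. The main step shows that the natural invariant connection on the unstable bundle, which is a priori only continuous, has a harmonic coefficient.

## 1. Introduction

Let $\varphi_t$ be a $C^\infty$ flow on a closed connected manifold $M$, generated by a nowhere vanishing vector field $X$.

The flow is *Anosov* if there is a continuous invariant splitting $TM=\mathbb RX\oplus E^u\oplus E^s$ such that $D\varphi_{-t}|E^u$ and $D\varphi_t|E^s$ have norm at most $Ce^{-ct}$ for $t\ge0$, where $c>0$. It is *transversely holomorphic* if its orbits are locally the fibres of smooth submersions to $\mathbb C^n$ that differ by biholomorphisms. A *smooth orbit equivalence* is a $C^\infty$ diffeomorphism taking oriented orbits to oriented orbits.

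**Theorem.** *Every transversely holomorphic Anosov flow on a closed connected five-manifold is smoothly orbit equivalent to one of the following:*

1. *the suspension of a hyperbolic automorphism of a complex torus $\mathbb C^2/\Lambda$;*
2. *the geodesic flow on the unit tangent bundle of a closed orientable hyperbolic three-manifold.*

*In particular, the flow is topologically transitive.*

### Previous results

Ghys [G] classified holomorphic Anosov diffeomorphisms of compact complex surfaces and holomorphic Anosov flows on compact complex threefolds. Fang treated five-dimensional flows with a transverse complex symplectic structure [F1] and, more generally, volume-preserving uniformly quasiconformal Anosov flows [F2, F3].

To my knowledge, the best previous result is that of Abouanass [A, Theorem C]. It is the theorem above for topologically transitive flows, with the second alternative holding up to finite covers. That proof follows Ghys and Fang and has three stages:

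- Transverse projective structures are built using Markov partitions, Schwarzian derivatives and covering dimension.
- The image and the fibres of the developing map are determined.
- One case is finished by Plante's theorem [P] and Ghys's classification on surfaces. The other uses cohomological dimension, Mostow rigidity, Selberg's lemma, a theorem of Haefliger and an averaging argument.

More recently, Zhang [Z] classified holomorphic Anosov diffeomorphisms of complex codimension one. In complex dimension at least three, he shows that an invariant connection is flat because the curvatures of its smooth approximations tend to zero in $L^2$. That estimate gives no decay in complex dimension two, where he appeals to [G]. Our flows have this borderline transverse dimension, and for geodesic flows the curvature is not zero.

### What is new

The statement drops the transitivity hypothesis and the finite covers. The proof avoids all three stages above, because of two steps.

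- **Regularity (Proposition 4).** In the borderline dimension the approximating curvatures are still bounded in $L^2$. Together with invariance, this forces the coefficient of the connection to be harmonic. The transverse geometry then follows from a short local computation.
- **Globalization (Section 4).** An expanding norm on the unstable bundle supplies a fifth coordinate. So $M$ itself is locally modelled on $T^1\mathbb H^3$, and completeness follows from compactness.

The tools are Weyl's lemma (a distribution that solves the Laplace or Cauchy–Riemann equations is a smooth solution), weak compactness in $L^2$, and basic differential geometry. No classification or rigidity theorem is used.

Several ideas come from earlier work, though we prove what we use. Lemma 1 is known from [G, A]. The use of smooth approximations in its proof, and Lemmas 2 and 3, parallel arguments in [Z]. Showing that an invariant connection has parallel curvature is the strategy of Kanai [K] and Benoist–Foulon–Labourie [BFL]. The weak convergence step is a relative of the Hopf and Mautner arguments. The cross-section in Section 5 is obtained as in Plante [P] and Tischler [T].

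Sections 2–5 prove the theorem. Section 6 recovers the two auxiliary theorems of [A] in every dimension.

## 2. Product charts

A *chart* is a flow box with coordinates $(z_1,z_2,\tau)\in\mathbb C^2\times\mathbb R$, where $X=\partial_\tau$ and $(z_1,z_2)$ are transverse holomorphic coordinates. We shrink charts freely. The composition of a chart with $\varphi_t$ is again a chart, as one sees by covering an orbit segment with finitely many charts. Thus $M$ is oriented, and $N=TM/\mathbb RX$ is a smooth complex vector bundle of rank two on which $D\varphi_t$ acts complex linearly.

Let $L^u,L^s\subset N$ be the images of $E^u,E^s$. They consist of the vectors that tend to zero in negative and in positive time, respectively, so they are complex subbundles. Neither is zero, since a diffeomorphism of $M$ cannot contract volume everywhere. Hence both are complex line bundles.

Choose a continuous Riemannian metric for which $|X|=1$, the Anosov splitting is orthogonal, and the induced norms on $L^u$ and $L^s$ are Hermitian. Define functions on $M$ by
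$$u_t=\|D\varphi_t|E^u\|,\qquad s_t=\|D\varphi_t|E^s\|.$$
The letter $C$ denotes constants independent of $t$. For $t\ge0$,
$$u_{-t},\ s_t\le Ce^{-ct},\qquad \|D\varphi_t\|\le Cu_t,\qquad \|D\varphi_{-t}\|\le Cs_{-t}. \tag{1}$$
The map $D\varphi_t$ is a similarity on each of the real planes $E^u$ and $E^s$, so its Jacobian is $(u_ts_t)^2$. This gives the identity that drives the proof:
$$\int_M (u_ts_t)^2\,d\mathrm{vol}=\mathrm{vol}(M)\qquad\text{for all }t\in\mathbb R. \tag{2}$$

**Lemma 1.** *In every chart, $L^s$ and $L^u$ are holomorphic line fields in $(z_1,z_2)$, independent of $\tau$.*

*Proof.* Independence of $\tau$ follows from invariance. By time reversal it suffices to treat $L^s$.

Approximate $L^s$ by a smooth complex line subbundle $\ell\subset N$ complementary to $L^u$. For $t\geq 0$ put $\ell^t=D\varphi_{-t}(\ell)$. This is the graph of a map $L^s\to L^u$ of norm at most $Cs_t/u_t$. So $\ell^t\to L^s$ uniformly as $t\to\infty$.

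Let $K\subset TM\otimes\mathbb C$ be the invariant subbundle spanned in charts by $\partial_{\bar z_1},\partial_{\bar z_2},\partial_\tau$. In a chart, a section $e$ of $N$ is a $\mathbb C^2$-valued function. For $V\in K$, the derivative $Ve\in N$ does not depend on the chart, because $V$ annihilates the holomorphic transition matrices.

For a section $e$ of $\ell^t$, let $B^t(V,e)$ be the $L^u$-component of $Ve$ in $N=\ell^t\oplus L^u$. By the Leibniz rule, $B^t$ is a tensor. Since the flow takes charts to charts,
$$D\varphi_t\,B^t(V,e)=B^0(D\varphi_tV,\,D\varphi_te).$$
The left side has norm $u_t|B^t(V,e)|$. On the right, $|D\varphi_tV|\le Cu_t|V|$. Also $|D\varphi_te|\le Cs_t|e|$, because a vector of $\ell$ is comparable in norm to its $L^s$-component. Hence $|B^t|\le Cs_t\to0$.

After a linear change of coordinates, $L^s$ and $\ell^t$ (for large $t$) are locally spanned by $(m,1)$ and $(m^t,1)$, with $m^t\to m$ uniformly. The vector $B^t(\partial_{\bar z_j},(m^t,1))$ is $\partial m^t/\partial\bar z_j$ times the $L^u$-component of $(1,0)$, and that component stays bounded away from zero. So $\partial m^t/\partial\bar z_j\to0$ uniformly. Thus $\partial m/\partial\bar z_j=0$ as a distribution, and $m$ is holomorphic. ∎

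Take local holomorphic first integrals $x$ of $L^s$ and $y$ of $L^u$. They give *product charts* $(x,y,\tau)$, in which $L^u=\mathbb C\partial_x$ and $L^s=\mathbb C\partial_y$. The transverse coordinate changes have the form
$$\tilde x=f(x),\qquad \tilde y=g(y),$$
with $f$ and $g$ holomorphic. From now on all charts are product charts, and the subscripts $x,\bar x,y,\bar y,\tau$ denote partial derivatives.

## 3. The invariant connection is smooth

An *$x$-form* is a continuous complex one-form on $M$ that is locally of the form $h\,dx$. Such a form $\psi$ vanishes on $\mathbb RX\oplus E^s$, so
$$|\varphi_{-t}^*\psi|\le Ce^{-ct}\sup|\psi|\qquad(t\ge0). \tag{3}$$

Call a connection on $L^u$ *admissible* if in each chart
$$\nabla\partial_x=a\,dx\otimes\partial_x$$
for a continuous function $a$. Since $\partial_x=f'\partial_{\tilde x}$, an admissible connection is the same as a family of functions $a$, one for each chart, satisfying
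$$a=f'\,\tilde a+\frac{f''}{f'} \tag{4}$$
on overlaps. Smooth admissible connections exist, by a partition of unity. The flow acts on admissible connections by pullback, and the difference of any two is an $x$-form.

**Lemma 2.** *There is a unique flow-invariant admissible connection $\nabla$. For any smooth admissible $\nabla^0$, the connections $\nabla^t=\varphi_{-t}^*\nabla^0$ converge uniformly to $\nabla$ as $t\to\infty$.*

*Proof.* For $0\le r\le1$, the difference $\nabla^{t+r}-\nabla^t=\varphi_{-t}^*(\nabla^r-\nabla^0)$ has norm at most $Ce^{-ct}$ by (3). So $\nabla^t$ converges uniformly, and the limit is invariant and admissible. It is unique because an invariant $x$-form vanishes, again by (3). ∎

From now on, $a$ is the coefficient of $\nabla$. Reversing time gives an invariant connection on $L^s$, which we write $\nabla\partial_y=b\,dy\otimes\partial_y$. By invariance, $a$ and $b$ do not depend on $\tau$. Moreover, any tensor built from them by a chart-independent formula is flow-invariant, since the flow takes charts to charts.

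**Lemma 3.** *Let $\Omega$ be a continuous two-form whose restriction to $\mathbb RX\oplus E^s$ is zero. Then the forms $\varphi_{-t}^*\Omega$, $t\ge0$, are bounded in $L^2$. Their restrictions to $\mathbb RX\oplus E^u$ tend to zero uniformly as $t\to\infty$.*

*Proof.* Write $v^u$ for the $E^u$-component of $v$. The hypothesis gives $|\Omega(v,w)|\le C(|v^u||w|+|v||w^u|)$. Therefore
$$|\varphi_{-t}^*\Omega(v,w)|\le Cu_{-t}\bigl(|v|\,|D\varphi_{-t}w|+|D\varphi_{-t}v|\,|w|\bigr).$$
By (1), this gives $|\varphi_{-t}^*\Omega|\le Cu_{-t}s_{-t}$, which is bounded in $L^2$ by (2). On $\mathbb RX\oplus E^u$ the maps $D\varphi_{-t}$ are uniformly bounded, so there the bound improves to $Cu_{-t}$. ∎

The next proposition is the main step.

**Proposition 4.** *In every chart, $a$ is smooth and satisfies $a_{\bar x}=0$ and $a_{y\bar y}=0$.*

*Proof.* Let $a^t$ be the coefficient of $\nabla^t$. The curvature $\Omega^t=da^t\wedge dx$ is a globally defined two-form. It satisfies $\Omega^t=\varphi_{-t}^*\Omega^0$, and Lemma 3 applies to $\Omega^0$. We have
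$$a^t_{\bar x}=\Omega^t(\partial_{\bar x},\partial_x),\qquad a^t_y=\Omega^t(\partial_y,\partial_x).$$
The vectors $\partial_x,\partial_{\bar x}$ lie in the complexification of $\mathbb RX\oplus E^u$. So, locally, $a^t_{\bar x}\to0$ uniformly and $a^t_y$ is bounded in $L^2$. Since $a^t\to a$ uniformly, the distributional derivatives of $a$ satisfy
$$a_{\bar x}=0,\qquad A:=a_y\in L^2_{\rm loc}.$$
Differentiating (4) in $y$ gives
$$A=f'g'\tilde A. \tag{5}$$
Hence $\omega=A\,dx\wedge dy$ is a globally defined, flow-invariant $L^2$ form.

Now let $h$ be a smooth function compactly supported in a chart. Put $\psi=h\,dx$ and $\psi^t=\varphi_{-t}^*\psi$. For every smooth three-form $\Xi$, Stokes' theorem and (3) give
$$\int_M\Xi\wedge d\psi^t=\int_M d\Xi\wedge\psi^t\longrightarrow0\qquad(t\to\infty).$$
By Lemma 3, the forms $d\psi^t=\varphi_{-t}^*(dh\wedge dx)$ are bounded in $L^2$. By density, $\int_M\Xi\wedge d\psi^t\to0$ for every $L^2$ three-form $\Xi$.

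Let $\theta$ be the continuous invariant one-form with $\theta(X)=1$ and kernel $E^u\oplus E^s$. Take $\Xi=\theta\wedge\bar\omega$. This form is invariant, so $\int_M\Xi\wedge d\psi^t$ does not depend on $t$. Therefore
$$\int_M\theta\wedge\bar\omega\wedge dh\wedge dx=0.$$
In the chart, $\theta=d\tau+\kappa\,dy$ modulo $dx,d\bar x,d\bar y$, where $\kappa$ is continuous and independent of $\tau$. With respect to Lebesgue measure, the last identity reads
$$\int \bar A\,(h_y-\kappa h_\tau)=0.$$
The second term integrates to zero because $\bar A\kappa$ is independent of $\tau$. Thus $\int\bar A\,h_y=0$ for every $h$. This says that $a_{y\bar y}=A_{\bar y}=0$ as a distribution.

Finally, $a_{x\bar x}+a_{y\bar y}=0$, so $a$ is smooth by Weyl's lemma. ∎

By time reversal, $b$ is smooth and $b_{\bar y}=0$.

**Lemma 5.** *The function $A=a_y$ is holomorphic, and*
$$A_x=aA,\qquad A_y=bA.$$
*If $\omega=A\,dx\wedge dy$ is not identically zero, then it vanishes nowhere and $a$ is holomorphic in every chart.*

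*Proof.* Proposition 4 gives $A_{\bar x}=A_{\bar y}=0$. By (4) and (5),
$$A_x-aA=(f')^2g'\,(\tilde A_{\tilde x}-\tilde a\tilde A).$$
So $T=(A_x-aA)\,dx\otimes dx\otimes dy$ is a continuous invariant section of $(L^u\otimes L^u\otimes L^s)^*$. Invariance gives $|T|\le Cu_t^2s_t$ for all $t\in\mathbb R$. By (2),
$$\|T\|_{L^2}\le C\sup_M u_t\longrightarrow0\qquad(t\to-\infty).$$
Hence $A_x=aA$. In the same way, $(A_y-bA)\,dx\otimes dy\otimes dy$ is invariant and has $L^2$ norm at most $C\sup_M s_t$. Letting $t\to+\infty$ gives $A_y=bA$.

Thus $dA=(a\,dx+b\,dy)A$, so $A$ solves a linear differential equation along every path in a chart. The zero set of $\omega$ is therefore both open and closed. If it is empty, then $a=A_x/A$ is holomorphic. ∎

### The two cases

If $a_y,a_{\bar y},b_x,b_{\bar x}$ all vanish in every chart, we are in the *flat case*.

Otherwise we may assume that $a_y\not\equiv0$ in some chart, which we call the *curved case*. This reduction uses two symmetries.

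- Reversing time exchanges $(x,a)$ with $(y,b)$. This is harmless, because we will obtain a geodesic flow, and $v\mapsto-v$ conjugates a geodesic flow to its inverse.
- Replacing $y$ by $\bar y$ in all product charts gives another transversely holomorphic structure for the same flow. It leaves $a$ unchanged and exchanges $a_y$ with $a_{\bar y}$.

In both cases we use an expanding norm on $L^u$. Start with a smooth Hermitian norm $|\cdot|_0$ on $L^u$. Choose $R>0$ so that $|D\varphi_Rv|_0>|v|_0$ for all $v\ne0$, and set
$$\|v\|^2=\int_0^R|D\varphi_tv|_0^2\,dt.$$
In each chart,
$$X\bigl(\|\partial_x\|^2\bigr)=|D\varphi_R\partial_x|_0^2-|\partial_x|_0^2>0. \tag{6}$$

## 4. The curved case: geodesic flows

By Lemma 5, $a$ is holomorphic and $A$ vanishes nowhere.

**Step 1. Every point $p$ lies in a chart in which $x\neq y$ and**
$$a=\frac{2}{y-x}. \tag{7}$$

Solve $f''/f'=a(x,y(p))$ with $f(x(p))=1$. By (4), the coefficient of $\nabla$ in the coordinate $f(x)$ vanishes on $\{y=y(p)\}$. Take $1/f(x)$ as the new coordinate $x$. By (4) again,
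$$a(x,y(p))=-2/x.$$
The holomorphic function $a_x-a^2/2$ then vanishes on $\{y=y(p)\}$. Its $y$-derivative is $A_x-aA=0$, so it vanishes near $p$. Consequently, $\eta=x+2/a$ satisfies
$$\eta_x=1-\frac{2a_x}{a^2}=0,\qquad \eta_y=-\frac{2A}{a^2}\ne0.$$
So we may take $\eta$ as the new coordinate $y$. This does not change $a$, and it gives (7).

**Step 2. Two such charts differ locally by one Möbius transformation, acting on both coordinates.**

For two such charts, (4) reads
$$\frac2{y-x}=\frac{2f'(x)}{g(y)-f(x)}+\frac{f''(x)}{f'(x)}.$$
Solving for $g$ gives
$$g(y)=f(x)+\frac{2f'(x)^2\,(y-x)}{2f'(x)-f''(x)(y-x)}.$$
For each fixed $x$, the right side is a Möbius function of $y$ with value $f(x)$ at $y=x$. So $g$ extends to a Möbius transformation, and this extension satisfies $g(x)=f(x)$ for every $x$.

**Step 3. The orbit equivalence.**

Let $G=\mathrm{PSL}_2(\mathbb C)=\mathrm{Isom}^+(\mathbb H^3)$, acting on $\partial\mathbb H^3=\mathbb P^1(\mathbb C)$. Let $Z$ be the manifold of triples $(x,y,n)$, where $x\ne y$ are points of $\mathbb P^1(\mathbb C)$ and $n$ is a Hermitian norm on $T_x\mathbb P^1(\mathbb C)$.

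A unit tangent vector at $o\in\mathbb H^3$ determines such a triple: its forward endpoint $x$, its backward endpoint $y$, and the norm at $x$ of the visual metric seen from $o$. The geodesic flow fixes $x$ and $y$ and multiplies $n$ by $e^t$. So this assignment is a $G$-equivariant diffeomorphism $T^1\mathbb H^3\cong Z$, a form of the Hopf parametrization.

On each chart satisfying (7), define a map to $Z$ by
$$\Phi=\bigl(x,\ y,\ \|\partial_x\|\,|dx|\bigr).$$
The third entry is the norm $\|\cdot\|$ on $L^u$, transported to $T_x\mathbb P^1(\mathbb C)$ by $dx$. By (6), $\Phi$ is a local diffeomorphism taking $X$ to a positive multiple of the geodesic vector field. By Step 2, any two maps $\Phi$ differ locally by an element of $G$. Continuing them along paths gives a local diffeomorphism
$$\operatorname{dev}:\widetilde M\longrightarrow T^1\mathbb H^3,$$
equivariant under a homomorphism $\pi_1(M)\to G$. Let $\Gamma$ be the image of this homomorphism.

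Pull back the $G$-invariant Sasaki metric by $\operatorname{dev}$. The resulting metric descends to the compact manifold $M$, so it is complete. A local isometry from a complete manifold to a connected manifold is a covering. Since $T^1\mathbb H^3\cong\mathbb R^3\times S^2$ is simply connected, $\operatorname{dev}$ is a diffeomorphism.

Thus $\Gamma\cong\pi_1(M)$ acts freely, properly discontinuously and cocompactly on $T^1\mathbb H^3$. Its action on $\mathbb H^3$ is therefore properly discontinuous and cocompact. That action is also free, because every element of $\mathrm{SO}(3)$ fixes a unit vector.

Hence $\Gamma\backslash\mathbb H^3$ is a closed orientable hyperbolic manifold, and $\operatorname{dev}$ descends to a smooth orbit equivalence $M\to T^1(\Gamma\backslash\mathbb H^3)$. This is alternative 2.

## 5. The flat case: suspensions

Here $a$ is a holomorphic function of $x$ alone, and $b$ is a holomorphic function of $y$ alone. Solving $f''/f'=a$ and $g''/g'=b$ gives charts in which $a=b=0$. We use only these charts. The flow permutes them, and by (4) and its analogue for $b$, their coordinate changes have the form
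$$(x,y)\longmapsto(\lambda x+\beta,\ \mu y+\delta). \tag{8}$$

**Step 1. A cross-section.**

By (8), the local forms $d\log\|\partial_x\|$ define a smooth closed one-form on $M$. It is positive on $X$ by (6). Add a small closed form to make its periods rational while keeping it positive on $X$. The result has no zeros, so it is not exact. After rescaling, we obtain a closed form $\alpha$ with $\alpha(X)>0$ whose group of periods is $\mathbb Z$.

Integrating $\alpha$ gives a fibration $M\to\mathbb R/\mathbb Z$. It is surjective on fundamental groups, so its fibre $\Sigma$ is connected. The flow of $X/\alpha(X)$ is the suspension of the first return map $F:\Sigma\to\Sigma$.

The coordinates $(x,y)$ restrict to an atlas of the closed manifold $\Sigma$, and $T\Sigma=L^u\oplus L^s$. In this atlas, both the coordinate changes and $F$ have the form (8). As $n\to\infty$, the norms of $DF^n|L^s$ and $DF^{-n}|L^u$ tend to zero uniformly.

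**Step 2. The universal cover of $\Sigma$ is $\mathbb C^2$.**

Call a curve in $\Sigma$ a *geodesic* if it has constant velocity in these charts. By compactness, there is $\varepsilon>0$ such that every vector of length less than $\varepsilon$ is the initial velocity of a geodesic defined on $[0,1]$. The map $F$ preserves geodesics, and every vector of $L^u$ or $L^s$ becomes shorter than $\varepsilon$ under a suitable power of $F$. So all geodesics tangent to $L^u$ or $L^s$ are defined for all time.

Continuing the charts along paths gives a local diffeomorphism $\operatorname{dev}:\widetilde\Sigma\to\mathbb C^2$. Pull back the four real coordinate vector fields. They commute, and they are complete by the previous paragraph. They therefore define an action of $\mathbb C^2$ on $\widetilde\Sigma$ with
$$\operatorname{dev}(v\cdot q)=\operatorname{dev}(q)+v.$$
The orbits are open, so the action is transitive. Hence $\operatorname{dev}$ is bijective. We identify $\widetilde\Sigma$ with $\mathbb C^2$, so that the deck transformations have the form (8).

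**Step 3. The deck transformations are translations.**

Suppose that a deck transformation $\gamma$ has $\lambda\ne1$. Then it preserves a complex line $\{x=x_0\}$. A segment in this line from a point $q$ to $\gamma q$ projects to a non-contractible loop in $\Sigma$ tangent to $L^s$. The images of this loop under $F^n$ have lengths tending to zero, so they are contractible for large $n$. This is impossible, since $F$ is a diffeomorphism.

Thus $\lambda=1$. The same argument with $F^{-1}$ gives $\mu=1$.

It follows that $\Sigma=\mathbb C^2/\Lambda$ for a lattice $\Lambda$. A lift of $F$ has the form (8) with $|\lambda|>1>|\mu|$. It has a fixed point, which we take as the origin. Then $F$ is a hyperbolic automorphism of the complex torus $\mathbb C^2/\Lambda$. This is alternative 1, and the theorem is proved. ∎

## 6. Complement: a stable bundle of any dimension

The same lemmas give Theorems A and B of [A], the latter without transitivity. This section is not needed for the main theorem.

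**Proposition 6.** *Consider a transversely holomorphic Anosov flow on a closed connected manifold, with $\dim_{\mathbb C}L^u=1$ and $\dim_{\mathbb C}L^s=k$.*

1. *The strong unstable leaves carry a unique continuous flow-invariant family of complex affine structures compatible with their complex structures. These affine structures are complete.*
2. *The weak stable foliation is transversely complex projective. It is transversely complex affine if $k\ge2$.*

As in [A], continuity of the family means continuity of the associated connections.

*Proof.* The estimates (1) still hold. The proof of Lemma 1 applies to $L^s$, with $\ell$ a hyperplane field and $k$ slopes in place of $m$. So $L^s$ is holomorphic. It is integrable by the stable manifold theorem, so locally $L^s=\ker dx$ for a holomorphic submersion $x$.

Define admissible connections on $N/L^s$, using the frame dual to $dx$. Lemma 2 and the pointwise estimates in the proof of Lemma 3 hold unchanged.

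(1) On a strong unstable leaf $W$, the function $x$ is a local complex coordinate. The forms $da^t\wedge dx$ tend to zero uniformly on $W$, so $a|_W$ is holomorphic. By (4), the local solutions of $f''/f'=a|_W$ form an affine atlas on $W$. This family of atlases is invariant. Conversely, any continuous invariant family defines an invariant admissible connection by the same formula, so Lemma 2 gives uniqueness.

Geodesics in the leaves satisfy $\ddot x+a\dot x^2=0$. By compactness of $M$ and continuity of $a$, there is $\varepsilon>0$ such that those with initial speed less than $\varepsilon$ exist on $[0,1]$. Completeness follows as in Step 2 of Section 5, with $\varphi_{-t}$ in place of the powers of $F$.

(2) For $k=1$, Sections 4 and 5 give Möbius coordinate changes for both weak foliations. Undoing the time reversal or the conjugation of $y$ preserves this property.

For $k\ge2$ we use Zhang's estimate [Z]. The complex-linear map $D\varphi_{-t}|L^s$ has $k$ singular values. The largest is $s_{-t}$, and all are at least $C^{-1}e^{ct}$. So the Jacobian of $\varphi_{-t}$ is at least $C^{-1}e^{2ct}(u_{-t}s_{-t})^2$, and its integral is $\mathrm{vol}(M)$.

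Since $|\Omega^t|\le Cu_{-t}s_{-t}$, it follows that $\Omega^t\to0$ in $L^2$. Hence $da\wedge dx=0$ as a distribution, so $a$ is a holomorphic function of $x$ alone. The solutions of $f''/f'=a$ form a transverse affine atlas. ∎
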